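\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{result}[definition]{Result}
\newtheorem{question}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cont}{\mathcal{C}}
\newcommand{\poly}{\mathscr{P}}
\newcommand{\rat}{\mathscr{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Lagrangian immersions with arbitrary double points]{Rational convexity of Lagrangian immersions with arbitrary double points}
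\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Rationally convex; Lagrangian immersion; totally real; double point; near-critical value}
\subjclass[2020]{Primary: 32E20; Secondary: 32E30, 53D12}

\begin{abstract}
Consider a smooth immersion of a closed manifold into $\C^n$ that is isotropic for a K\"ahler form and has no triple points. We prove that its image is rationally convex, and that every continuous function on the image is a uniform limit of rational functions. Nothing is assumed about the double points: there may be infinitely many, and the branches may touch to any order. Earlier theorems of Gayet and of Duval and Gayet required the double points to be transverse or to be quadratic tangencies. In particular, the union of any two closed Lagrangian submanifolds is rationally convex. The convexity statement extends to Stein and projective manifolds. We also show that a union of two smooth Lagrangian tori need not be locally polynomially convex, and that for $n\geq 3$ a union of two Lagrangian tori of class $\cont^{n-2}$ need not be rationally convex.
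\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{S:intro}

The \emph{rational hull} $h_r(K)$ of a compact set $K\subset\C^n$ consists of the points $z$ such that every polynomial vanishing at $z$ has a zero on $K$. One calls $K$ \emph{rationally convex} if $h_r(K)=K$. It is \emph{polynomially convex} if for each $z\notin K$ some polynomial $p$ satisfies $|p(z)|>\max_K|p|$. It is \emph{locally polynomially convex} at $a\in K$ if its intersection with some closed ball centred at $a$ is polynomially convex. All compact subsets of $\C$ are rationally convex, but for $n\geq 2$ this property is hard to verify. Its importance comes from approximation theory.

\begin{result}[Oka--Weil]
On a rationally convex compact set $K$, every function holomorphic near $K$ is a uniform limit of rational functions with poles off $K$.
\end{result}

\noindent We write $\cont(K)$ for the algebra of continuous functions on $K$. The closures in $\cont(K)$ of the polynomials and of the rational functions with poles off $K$ are denoted by $\poly(K)$ and $\rat(K)$. Smooth means $\cont^\infty$, and $d^c=i(\dbar-\partial)$. A \emph{closed} manifold is compact and has no boundary; it may be disconnected.
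\smallskip

Let $\omega$ be a K\"ahler form on a complex manifold $X$ of dimension $n$. An immersion $\iota:M\to X$ is \emph{isotropic} if $\iota^*\omega=0$, and \emph{Lagrangian} if in addition $\dim M=n$. Isotropic immersions are totally real: their tangent spaces contain no complex line. A point of $X$ is a \emph{double point} of $\iota$ if it has exactly two preimages. We say that $\iota$ has \emph{no triple points} if no point has more than two preimages.

Let us review what is known. The starting point is the following theorem from \cite{DS}.

\begin{result}[Duval--Sibony]
A closed smooth totally real submanifold of $\C^n$ is rationally convex if and only if it is isotropic for some K\"ahler form on $\C^n$.
\end{result}

\noindent Guedj \cite{Gu} carried this over to Stein and projective manifolds. Many manifolds have Lagrangian immersions in $\C^n$ but no Lagrangian embeddings, so one wants to allow self-intersections. Gayet \cite{Ga} treated transverse double points. Duval and Gayet \cite{DG} then admitted \emph{quadratic self-tangencies}, at which the two branches are transverse except in one direction, where their contact is quadratic.

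\begin{result}[Gayet, Duval--Gayet]\label{res-DG}
Let $\iota:M\to\C^n$ be a smooth immersion of a closed manifold, Lagrangian for a K\"ahler form. If its only self-intersections are transverse double points and quadratic self-tangencies, then $\iota(M)$ is rationally convex.
\end{result}

\noindent Shafikov and Sukhov \cite{SS} added open Whitney umbrellas for surfaces in $\C^2$. Mitrea \cite{Mi} considered locally polynomially convex totally real immersions with finitely many self-intersections. For these he characterized rational convexity by means of K\"ahler forms that degenerate near the self-intersections. Recently Gupta and Sahu \cite{GS} determined which totally real immersions with transverse double points are Lagrangian for some K\"ahler form.

In each of these works the self-intersections are finite in number. Yet two smooth Lagrangian branches can meet along a submanifold or a Cantor set, and they can be tangent to infinite order. This leaves the problem: \emph{does Result~\ref{res-DG} hold with no condition on the double points?} Our main theorem answers this affirmatively.

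\begin{theorem}\label{thm-main}
Let $M$ be a closed manifold and let $\iota:M\to\C^n$ be a smooth immersion that is isotropic for a K\"ahler form on $\C^n$. If $\iota$ has no triple points, then $K=\iota(M)$ is rationally convex and $\rat(K)=\cont(K)$.
\end{theorem}

\noindent Taking for $M$ a disjoint union, we get:

\begin{corollary}\label{cor-two}
Let $\Lambda_1$ and $\Lambda_2$ be closed smooth submanifolds of $\C^n$, Lagrangian for the same K\"ahler form. Then $\Lambda_1\cup\Lambda_2$ is rationally convex, however they intersect.
\end{corollary}

We deduce the convexity statement from a version for manifolds. Let $L$ be a Hermitian holomorphic line bundle. Its curvature form is $dd^c\varphi$, where $e^{-\varphi}$ is the norm of a local holomorphic frame.

\begin{theorem}\label{thm-manifold}
Let $X$ be a Stein or projective manifold, and let $L\to X$ be a Hermitian holomorphic line bundle whose curvature form $\omega$ is K\"ahler. Let $\iota:M\to X$ be a smooth isotropic immersion of a closed manifold, with no triple points. Then for every $z_0\in X\setminus\iota(M)$, some positive power of $L$ has a holomorphic section on $X$ that vanishes at $z_0$ and has no zero on $\iota(M)$.
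\end{theorem}

The next theorem concerns the standard K\"ahler form of $\C^n$. Its first part shows that Theorem~\ref{thm-main} is out of reach of arguments that rely on local polynomial convexity. Its second part shows that the smoothness assumption cannot be replaced by one that is finite and independent of $n$.

\begin{theorem}\label{thm-examples}
\mbox{}
\begin{itemize}
\item[(i)] For $n\geq 2$ there are two smooth embedded Lagrangian tori in $\C^n$ whose union is rationally convex but fails to be locally polynomially convex at one of its points.
\item[(ii)] For $n\geq 3$ there are two embedded Lagrangian tori of class $\cont^{n-2}$ in $\C^n$ whose union is not rationally convex.
\end{itemize}
\end{theorem}

\begin{remark}
The absence of triple points is used in an essential way, in the factorization \eqref{eq-factor}. We make no claim about points with three or more preimages.
\end{remark}

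We now describe the ingredients of the proof of Theorem~\ref{thm-manifold} and their origins.
\begin{itemize}
\item Our separation of the branches has a parallel in Gorai's study \cite{Go} of CR singular surfaces, which builds on \cite{FS, Th}. There a finite holomorphic map replaces a singular set by several totally real sheets. As in Kallin's lemma \cite{Ka}, the sheets are then told apart by a function whose images of them meet only at one point. Here an at most two-to-one holomorphic map separates the branches of $\iota$. Our Kallin function sends one branch essentially into the unit disc and the other essentially outside it. The two images may touch in infinitely many points, but they leave a gap in the unit circle.

\item The branches usually cannot be labelled globally. We therefore return to $X$ through a quadratic expression that is symmetric in the two branches and vanishes only in the gap.

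\item Taking high powers of an almost holomorphic section and correcting by $L^2$ estimates is the method of \cite{DS, Ga, DG}; see also \cite{AGM}. The idea of superposing the contributions of two branches should be credited to \cite{DG}.

\item The gap is found with Yomdin's bound \cite{Yo} on near-critical values, in the spirit of Donaldson's construction \cite{Do}. This takes the place of any local model for the double points.
\end{itemize}

Section~\ref{S:prelim} collects the quoted results and proves two lemmas. The Kallin function is constructed in Section~\ref{S:branches}. Theorems~\ref{thm-manifold} and~\ref{thm-main} are proved in Section~\ref{S:proofs}, and Theorem~\ref{thm-examples} in Section~\ref{S:examples}. We end with some questions in Section~\ref{S:questions}.

\section{Preliminaries}\label{S:prelim}

Let $M$ be a totally real submanifold of a complex manifold. A smooth function or section $f$ is \emph{almost holomorphic} along $M$ if $\dbar f$ vanishes to infinite order on $M$. The first result is from \cite[Section 4]{HW}; one reaches infinite order by Borel's lemma, and line bundles by a partition of unity.

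\begin{result}[H\"ormander--Wermer]\label{res-HW}
\mbox{}
\begin{itemize}
\item[(a)] Every smooth section over $M$ of a holomorphic line bundle has an almost holomorphic extension to a neighbourhood of $M$. If the section has compact support, the extension can be supported in any neighbourhood of that support.
\item[(b)] If $v$ is a smooth function on a closed ball $B\subset\C^n$ with centre $a$ and radius $r$, then
\[
|v(a)|\leq C_n\big(r^{-n}\|v\|_{L^2(B)}+r\sup\nolimits_B|\dbar v|\big).
\]
\end{itemize}
\end{result}

We use the $L^2$ estimate for $\dbar$ in the form given in \cite{De}.

\begin{result}[H\"ormander, Demailly]\label{res-L2}
Let $Y$ be a Stein or projective manifold of dimension $n$ with a K\"ahler form $\omega$. Let $E\to Y$ be a Hermitian holomorphic line bundle with curvature form $\omega_E$. Suppose that $\psi\in L^1_{\rm loc}(Y)$ satisfies $\omega_E+i\partial\dbar\psi+{\rm Ric}(\omega)\geq\omega$. If $\alpha$ is a $\dbar$-closed $E$-valued $(0,1)$-form with $\int_Y|\alpha|^2e^{-\psi}<\infty$, then $\dbar v=\alpha$ has a solution with
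\[
\int_Y|v|^2e^{-\psi}\leq C_n\int_Y|\alpha|^2e^{-\psi}.
\]
\end{result}

The next two results concern critical values. For the first see \cite{Yo} or \cite[Chapter 1]{YC}; the second is from \cite{Wh}.

\begin{result}[Yomdin]\label{res-Yomdin}
Let $P$ be a real polynomial of degree at most $d$ on $\R^m$, let $B$ be a ball of radius $r$, and let $\tau>0$. The set $P(\{x\in B:|\nabla P(x)|\leq\tau\})$ can be covered by $N$ intervals of length $\tau r$, where $N$ depends only on $m$ and $d$.
\end{result}

\begin{result}[Whitney]\label{res-Whitney}
For $n\geq 2$ there are a real function $G\in\cont^{n-1}(\R^n)$ and an arc $\Gamma\subset\R^n$ such that $dG=0$ at every point of $\Gamma$ but $G$ is not constant on $\Gamma$.
\end{result}

For the approximation statement we need two more facts; see \cite[Section 1.2]{St} and \cite{OPW} respectively.

\begin{result}[Rossi]\label{res-Rossi}
If $K\subset\C^n$ is compact and rationally convex, there is a smooth function $\psi$ on $\C^n$ such that $z_1,\dots,z_n,\psi$ generate $\rat(K)$. The graph of $\psi$ over $K$ is polynomially convex in $\C^{n+1}$.
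\end{result}

\begin{result}[O'Farrell--Preskenis--Walsh]\label{res-OPW}
Let $K$ be compact and polynomially convex, and let $E\subset K$ be closed, possibly empty. Suppose that near each point of $K\setminus E$ the set $K$ lies in a smooth totally real submanifold. Then $f\in\cont(K)$ belongs to $\poly(K)$ whenever $f|_E\in\poly(E)$.
\end{result}

Our first lemma is the form of Sard's theorem that we need.

\begin{lemma}\label{lem-sard}
Fix $0<\beta\leq 1$ and $A>0$. For $k$ in an infinite set of positive integers, let $\Theta_k$ be smooth real functions on $Q=[0,1]^m$ with $|\partial^\alpha\Theta_k|\leq C_\alpha k$ for all $|\alpha|\geq 1$. Put
\[
V_k=\Theta_k\big(\{x\in Q:|\nabla\Theta_k(x)|\leq Ak^{-\beta}\}\big).
\]
Then $\{t\in\R:\dist(t,V_k)\leq 1/k\}$ has Lebesgue measure $O(k^{-\beta/2})$.
\end{lemma}

\begin{proof}
Fix an integer $d\geq 4m/\beta$ and let $\nu=\lceil k^{\beta/(2m)}\rceil$, so that $k\nu^{-d}\leq 1/k$. Cut $Q$ into $\nu^m$ cubes of side $1/\nu$. On each of them, the Taylor polynomial $P$ of $\Theta_k$ of degree $d$ at the centre satisfies
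\[
|\Theta_k-P|+|\nabla\Theta_k-\nabla P|\leq Ck\nu^{-d}\leq C/k .
\]
Thus $|\nabla P|\leq Ck^{-\beta}$ at the points of this cube where $|\nabla\Theta_k|\leq Ak^{-\beta}$. By Result~\ref{res-Yomdin}, the values of $P$ at these points lie in a bounded number of intervals of length $Ck^{-\beta}$. Since $1/k\leq k^{-\beta}$, the same is true, with a larger $C$, of the $(1/k)$-neighbourhood of the values of $\Theta_k$. Finally, there are $\nu^m\leq 2^mk^{\beta/2}$ cubes.
\end{proof}

The second lemma is of a standard kind; compare \cite{DS, AGM}. We write $J$ for the complex structure.

\begin{lemma}\label{lem-quadratic}
Let $M$ be a closed totally real submanifold of a complex manifold $N$, and let $\delta$ be the distance to $M$ in some Riemannian metric. Let $u_0$ be a smooth real function such that, at the points of $M$, we have $u_0=0$, $du_0=0$ on $TM+JTM$, and $dd^cu_0>0$. Then there is a function $f$, almost holomorphic along $M$ and zero on $M$, such that $u=u_0-\re f$ satisfies $u\geq c_0\delta^2$ near $M$ for some $c_0>0$.
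\end{lemma}

\begin{proof}
Put $m=\dim_\R M$ and $n=\dim_\C N$. We argue locally first. Enlarge $M$ locally to a totally real submanifold of dimension $n$, and extend defining functions for $M$ in it by Result~\ref{res-HW}(a). We obtain almost holomorphic functions $w_1,\dots,w_{n-m}$ that vanish on $M$ and have $\C$-independent differentials there. The common kernel of these differentials is $TM+JTM$. Take
\[
f=\sum a_jw_j+\sum b_{jl}w_jw_l
\]
with almost holomorphic coefficients, whose values on $M$ we are free to prescribe. Choose the $a_j$ so that $du=0$ on $M$.

Let $H$ be the real Hessian of $u$ at a point of $M$. There $dd^cu=dd^cu_0$, so
\[
H(\xi,\xi')+H(J\xi,J\xi')=g(\xi,\xi'),\qquad\text{where } g(\xi,\xi')=dd^cu_0(\xi,J\xi').
\]
The form $g$ is positive definite. Let $V$ be the $g$-orthogonal complement of $TM+JTM$; it is a complex subspace. As $TM$ lies in the kernel of $H$, the identity shows that $H$ is positive definite on $JTM$ and that $H(JTM,V)=0$. On $V$, the form $H$ is $g/2$ plus the real part of a complex quadratic form, and we choose the $b_{jl}$ to cancel the latter. Then $H$ is positive definite on $JTM\oplus V$. Hence $u\geq c\delta^2$ locally.

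Now take finitely many such local solutions $f_\alpha$, and a partition of unity on $M$ subordinate to their domains. Extend its members almost holomorphically and divide by their sum. This gives almost holomorphic functions $\chi_\alpha$ with $\sum\chi_\alpha=1$. Put $f=\sum\chi_\alpha f_\alpha$. On $M$, each $df_\alpha$ is the complex linear form with real part $du_0$, so $f_\alpha-f_{\alpha'}=O(\delta^2)$. For a locally fixed index $\alpha'$ we have
\[
u_0-\re f=\sum\re\chi_\alpha\,(u_0-\re f_\alpha)+\sum\im\chi_\alpha\,\im(f_\alpha-f_{\alpha'}).
\]
The $\chi_\alpha$ are real and nonnegative on $M$. So the first sum is at least $c\delta^2-O(\delta^3)$, and the second is $O(\delta^3)$.
\end{proof}

\section{Separating the branches of the immersion}\label{S:branches}

In this section $X$, $L$, $\omega$, $\iota$ and $z_0$ are as in Theorem~\ref{thm-manifold}, and $m=\dim M\geq 1$ (the case $m=0$ is elementary). Constants do not depend on the large integer $k$ introduced below.

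Let $N_\rho$ be the bundle of open balls of radius $\rho$ in the normal bundle of $\iota$. Identify $M$ with the zero section, and let $\delta(q)$ be the length of $q\in N_\rho$. For small $\rho$, the exponential map is a local diffeomorphism $\pi$ from a neighbourhood of $\overline{N_\rho}$ to $X$, and $\pi|_M=\iota$. We pull back the complex structure, the form $\omega$ and the bundle $L$ with its Chern connection $\nabla$. Then $\pi$ is locally biholomorphic and $M$ is an embedded isotropic submanifold of $N_\rho$.

\begin{lemma}\label{lem-two}
For small $\rho$, we have $z_0\notin\pi(\overline{N_\rho})$, and no point of $X$ has more than two preimages in $\overline{N_\rho}$.
\end{lemma}

\begin{proof}
The first statement is clear. If the second failed, there would be triples of distinct points of $\overline{N_{1/j}}$ with a common image, for all large $j$. Along a subsequence they converge to three points of $M$ with a common image. Two of the limits coincide, since $\iota$ has no triple points. This contradicts the local injectivity of $\pi$.
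\end{proof}

The bundle $L|_M$ is flat, so its first Chern class is a torsion class. After replacing $L$ by a power, we assume that $L|_M$ is smoothly trivial. Let $b$ be the first Betti number of $M$ and put $\eta=1/(b+1)$.

\begin{lemma}\label{lem-sections}
For small $\rho$ and for infinitely many $k$, there is a nowhere zero smooth section $s_k$ of $L^k$ over $\overline{N_\rho}$ with the following properties. Write $\nabla s_k=\theta_k\otimes s_k$.
\begin{itemize}
\item[(a)] $|s_k|=1$ on $M$, and $\log|s_k|\leq-c_0k\delta^2+Ck^{-\eta}\delta$, where $c_0>0$.
\item[(b)] $|\theta_k|\leq C(k\delta+k^{-\eta})$.
\item[(c)] For every $r$, the $\cont^r$ norm of $\theta_k$ is at most $C_rk$, and $|\theta_k^{0,1}|\leq C_rk\delta^r$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\sigma$ be a section of $L|_M$ of norm one. Then $\nabla\sigma=i\lambda\otimes\sigma$ for a closed real $1$-form $\lambda$ on $M$. Choose smooth maps $h_1,\dots,h_b$ from $M$ to the unit circle such that the forms $dh_j/(ih_j)$ give a basis of $H^1(M;\R)$. Multiplying $\sigma$ by a unimodular function, we arrange that
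\[
i\lambda=\sum a_j\,\frac{dh_j}{h_j},\qquad a_j\in\R .
\]
Extend $\sigma$ and the $h_j$ almost holomorphically. Near $M$ they have no zeros, and we put
\[
\theta=\frac{\nabla\sigma}{\sigma}-\sum a_j\frac{dh_j}{h_j},\qquad u=-\log|\sigma|+\sum a_j\log|h_j| .
\]
Then $du=-\re\theta$, and $\theta^{0,1}$ vanishes to infinite order on $M$. At the points of $M$, the form $\theta$ is complex linear and vanishes on $TM$, hence on $TM+JTM$. At these points we also have $u=0$ and $dd^cu=\omega$.

Apply Lemma~\ref{lem-quadratic} to $u$, and replace $\sigma$ by $e^f\sigma$. We may then assume that $u\geq c_0\delta^2$ on $\overline{N_\rho}$. Now $du=0$ on $M$, so the complex linear form $\theta$ is zero at every point of $M$. Thus $|\theta|\leq C\delta$.

By Dirichlet's theorem on simultaneous approximation, there are infinitely many $k$ for which one can find integers $m_j$ such that $\eps_j=ka_j-m_j$ satisfies $|\eps_j|\leq k^{-\eta}$ for all $j$. For these $k$ let $s_k=\sigma^{k}\prod h_j^{-m_j}$. Then
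\[
\log|s_k|=-ku+\sum\eps_j\log|h_j|,\qquad \theta_k=k\theta+\sum\eps_j\frac{dh_j}{h_j}.
\]
Since $\log|h_j|=O(\delta)$, properties (a), (b) and (c) follow.
\end{proof}

Fix $\rho$ so that both lemmas apply. From now on, $k$ ranges over the large integers provided by Lemma~\ref{lem-sections}. Fix a smooth function $0\leq\chi\leq 1$, supported in $N_{\rho/2}$ and equal to $1$ on $N_{\rho/4}$.

Let $U$ be the set of $x\in M$ for which $\iota(x)$ has a preimage in $N_\rho$ other than $x$. This preimage is unique by Lemma~\ref{lem-two}, and we call it $q(x)$. Since $\pi$ is a local diffeomorphism, $U$ is open and $q:U\to N_\rho$ is smooth. The set
\[
Z=\{x\in U:\delta(q(x))\leq\rho/2\}
\]
is compact. Indeed, suppose that $x_j\in Z$ tends to $x$ and that $q(x_j)$ tends to $q$. Then $\pi(q)=\iota(x)$, and $q\neq x$ by the local injectivity of $\pi$.

For $x\in U$, the vectors $s_k(q(x))$ and $s_k(x)$ lie in the same fibre of $L^k$. Their ratio
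\[
w_k(x)=\frac{s_k(q(x))}{s_k(x)}\in\C\setminus\{0\}
\]
is our Kallin function. We put $W_k(x)=\chi(q(x))\,w_k(x)$ for $x\in U$, and $W_k=0$ on $M\setminus U$. Note that $W_k=0$ outside $Z$. The next lemma produces the gap mentioned in the introduction.

\begin{lemma}\label{lem-gap}
There is $c_1>0$ with the following property. For each large $k$ there is a real number $t_k$ such that, for both signs,
\[
|W_k(x)-e^{\pm it_k}|\geq c_1k^{-2}\qquad\text{for all } x\in M .
\]
\end{lemma}

\begin{proof}
Only the points $x\in Z$ need attention. Put $\gamma=k^{-1-\eta/2}$ and write $\delta=\delta(q(x))$.
\smallskip

\noindent{\bf Case I: $\delta\geq\gamma$.}
Here $k\delta\geq k^{-\eta/2}$, so $k^{-\eta}\delta\leq k^{-\eta/2}\cdot k\delta^2$. For large $k$, Lemma~\ref{lem-sections}(a) gives
\[
|W_k(x)|\leq|s_k(q(x))|\leq e^{-c_0k\delta^2/2}\leq e^{-c_0k^{-1-\eta}/2}\leq 1-c_1k^{-2},
\]
because $\eta\leq 1$. The required inequality then holds for any choice of $t_k$.
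\smallskip

\noindent{\bf Case II: $\delta<\gamma$.}
For large $k$ we have $\chi(q(x))=1$, so $W_k(x)=w_k(x)$. The sections $s_k\circ q$ and $s_k|_U$ are sections of the same bundle $\iota^*L^k$, with the same connection. Therefore
\begin{equation}\label{eq-dw}
\frac{dw_k}{w_k}=q^*\theta_k-\theta_k|_{TM}\qquad\text{on } U .
\end{equation}
Cover $Z$ by finitely many closed coordinate cubes contained in $U$, independent of $k$. On each cube choose a smooth branch $\Theta_k$ of $\arg w_k$. By \eqref{eq-dw} and Lemma~\ref{lem-sections}(c), we have $|\partial^\alpha\Theta_k|\leq C_\alpha k$ for $|\alpha|\geq 1$. By \eqref{eq-dw} and Lemma~\ref{lem-sections}(b), at the points of Case~II we have
\[
|\nabla\Theta_k|\leq C(k\gamma+k^{-\eta})\leq Ak^{-\eta/2}.
\]
Apply Lemma~\ref{lem-sard} with $\beta=\eta/2$ on each cube. Let $\mathcal{B}_k\subset\R/2\pi\Z$ be the $(1/k)$-neighbourhood of the set of values of $\arg w_k$ at the points of Case~II. We conclude that the measure of $\mathcal{B}_k$ tends to $0$.

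For large $k$ we can thus choose $t_k$ outside $\mathcal{B}_k\cup(-\mathcal{B}_k)$. The ray from $0$ through $w_k(x)$ then makes an angle of at least $1/k$ with each of the rays through $e^{\pm it_k}$. Hence $|w_k(x)-e^{\pm it_k}|\geq\sin(1/k)$, which suffices.
\end{proof}

\section{Proofs of Theorem~\ref{thm-manifold} and Theorem~\ref{thm-main}}\label{S:proofs}

\begin{proof}[Proof of Theorem~\ref{thm-manifold}]
We keep the notation of Section~\ref{S:branches} and put $K=\iota(M)$.
\smallskip

\noindent{\bf Step 1: A smooth section that does not vanish on $K$.}
For $j=1,2$ define
\[
S_j(z)=\sum_{q\in N_\rho,\ \pi(q)=z}\big(\chi(q)s_k(q)\big)^j .
\]
Since $\pi$ is a local diffeomorphism and $\chi$ has compact support, $S_j$ is a smooth section of $L^{jk}$ on $X$, supported in $\pi(\overline{N_{\rho/2}})$. With $t_k$ as in Lemma~\ref{lem-gap}, consider the section
\[
F_k=S_2-(\cos t_k)\,(S_1^2-S_2)
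\]
of $L^{2k}$. By Lemma~\ref{lem-two}, the sum $S_1(z)$ has at most two terms. Call them $\xi$ and $\xi'$, a missing term being $0$. Then $F_k(z)=\xi^2+\xi'^2-2(\cos t_k)\,\xi\xi'$. At $z=\iota(x)$ we may take $\xi=s_k(x)$ and $\xi'=W_k(x)s_k(x)$, so that
\begin{equation}\label{eq-factor}
F_k(\iota(x))=s_k(x)^2\,\big(W_k(x)-e^{it_k}\big)\big(W_k(x)-e^{-it_k}\big).
\end{equation}
Lemma~\ref{lem-gap} now yields
\begin{equation}\label{eq-lower}
|F_k|\geq c_1^2k^{-4}\qquad\text{on } K .
\end{equation}

\noindent{\bf Step 2: The section $F_k$ is nearly holomorphic.}
Lemma~\ref{lem-sections}(a) implies that $|s_k|\leq Ce^{-c_0k\delta^2/2}$. By part (c) of that lemma, for every $r$,
\[
|\dbar s_k|\leq C_rk\,\delta^re^{-c_0k\delta^2/2}\leq C_r'k^{1-r/2}.
\]
On the support of $d\chi$ we have $\delta\geq\rho/4$, so $s_k$ is exponentially small there. Thus $S_1$ is bounded, and $\dbar S_1$ and $\dbar S_2$ are $O(k^{-r})$ for every $r$. Consequently
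\begin{equation}\label{eq-dbar}
\sup_X|\dbar F_k|\leq C_rk^{-r}\qquad\text{for every } r .
\end{equation}

\noindent{\bf Step 3: The correction.}
Choose a coordinate ball about $z_0$ that misses $\pi(\overline{N_\rho})$. Let $\psi$ be a function supported in this ball, smooth away from $z_0$, and equal to $2n\log|z-z_0|$ near $z_0$. If $X$ is projective, let $Y=X$. If $X$ is Stein, let $Y$ be a sublevel set of a strictly plurisubharmonic exhaustion function, large enough to contain the ball and $\pi(\overline{N_\rho})$.

In both cases $i\partial\dbar\psi+{\rm Ric}(\omega)\geq-C\omega$ on $Y$. So Result~\ref{res-L2} applies to $E=L^{2k}$ for large $k$. Since $\psi=0$ on the support of $F_k$, we obtain from \eqref{eq-dbar} a section $v_k$ on $Y$ with
\[
\dbar v_k=\dbar F_k,\qquad \int_Y|v_k|^2e^{-\psi}\leq C_rk^{-2r}\quad\text{for every } r .
\]
The section $f_k=F_k-v_k$ is holomorphic on $Y$. Near $z_0$ it equals $-v_k$, and $e^{-\psi}$ is not integrable there. Hence $f_k(z_0)=0$.

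Cover $K$ by finitely many charts with holomorphic frames of $L$. On a ball of radius $1/k$ in such a chart, the norm of the $2k$-th power of the frame varies by a bounded factor. Result~\ref{res-HW}(b), applied to these balls, gives $|v_k|\leq C_rk^{n-r}$ on $K$. Take $r=n+5$ and compare with \eqref{eq-lower}. We see that $f_k$ has no zero on $K$ when $k$ is large.

This finishes the projective case. In the Stein case $Y$ is Runge in $X$, so we can approximate $f_k$ on $K\cup\{z_0\}$ by a holomorphic section on $X$. To restore the zero at $z_0$, we subtract a small multiple of a fixed holomorphic section of $L^{2k}$ that is nonzero at $z_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Write the K\"ahler form as $dd^c\varphi$, and let $L$ be the trivial bundle with $|1|=e^{-\varphi}$. Given $z_0\notin K$, Theorem~\ref{thm-manifold} provides an entire function that vanishes at $z_0$ and has no zero on $K$. If $P$ is a Taylor polynomial of it of high degree, then $P-P(z_0)$ has the same properties. Hence $K$ is rationally convex.

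Let $D$ be the set of double points. It is closed because $\iota$ is locally injective. Near a point of $K\setminus D$, the set $K$ is a totally real submanifold. Near a point of $D$, it is the union of two such submanifolds, and $D$ is their intersection.

Take $\psi$ as in Result~\ref{res-Rossi}, and let $K'$ and $D'$ be its graphs over $K$ and $D$. The graph of a smooth function over a totally real submanifold is totally real. So Result~\ref{res-OPW} gives
\begin{equation}\label{eq-PK}
\poly(K')=\{f\in\cont(K'):f|_{D'}\in\poly(D')\}.
\end{equation}
In particular, every continuous function on $K'$ that vanishes on $D'$ lies in $\poly(K')$. As $K'$ is polynomially convex, it follows that $D'$ is polynomially convex too. Since $D'$ is locally contained in totally real submanifolds, a second use of Result~\ref{res-OPW} gives $\poly(D')=\cont(D')$. By \eqref{eq-PK} we get $\poly(K')=\cont(K')$, that is, $\rat(K)=\cont(K)$.
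\end{proof}

\section{Proof of Theorem~\ref{thm-examples}}\label{S:examples}

Choose a smooth simple closed curve in $\C$ that meets the square $\{|\re\zeta|\leq 2,\ |\im\zeta|\leq 2\}$ exactly in $[-2,2]$. The product $T$ of $n$ copies of it is a Lagrangian torus containing $Q=[-1,1]^n$. Let $g$ be a real function of class $\cont^r$, $r\geq 2$, supported in the interior of $Q$, with $|\nabla g|<1$. Then
\[
T_g=(T\setminus Q)\cup\{x+i\nabla g(x):x\in Q\}
\]
is an embedded Lagrangian torus of class $\cont^{r-1}$.

\begin{lemma}\label{lem-disc}
Let $I=[a,b]\times\{0\}\subset Q$. Suppose that $\nabla g(x)=(h(x_1),0,\dots,0)$ on $I$, where $h>0$ on $(a,b)$ and $h(a)=h(b)=0$. Then
\[
\Delta=\{(x_1+iy_1,0,\dots,0):a<x_1<b,\ 0<y_1<h(x_1)\}
\]
is an analytic disc that misses $T\cup T_g$ and has its boundary in $T\cup T_g$. If both ends of $I$ lie in one connected set $\Sigma\subset Q$ of critical points of $g$, then $\Delta\subset h_r(T\cup T_g)$.
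\end{lemma}

\begin{proof}
The first statement is clear. Let $p$ be a polynomial without zeros on $T\cup T_g$. The functions $p(x)$ and $p(x+i\nabla g(x))$ have continuous logarithms $\ell_0$ and $\ell_1$ on $Q$. On $\Sigma$, the difference $\ell_1-\ell_0$ takes values in $2\pi i\Z$, so it is constant there. In particular it has the same value at the two ends of $I$. This says that $p$ has winding number zero along $\partial\Delta$. By the argument principle, $p$ has no zero in $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-examples}]
$(i)$ Take a smooth function $g$ as above that equals
\[
\eps\int_0^{x_1}e^{-1/s^2}\sin(1/s)\,ds
\]
near the origin, for some small $\eps>0$. The union $T\cup T_g$ is rationally convex by Corollary~\ref{cor-two}. For large $j$, Lemma~\ref{lem-disc} applies with $a=1/((2j+1)\pi)$ and $b=1/(2j\pi)$. The resulting discs tend to the origin. Each lies in the polynomial hull of its boundary and misses $T\cup T_g$. So $T\cup T_g$ is not locally polynomially convex at the origin.
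\smallskip

$(ii)$ Take $G$ and $\Gamma$ from Result~\ref{res-Whitney}, and points $p_0,p_1\in\Gamma$ at which $G$ has different values. After composing $G$ with a smooth function of one variable, we may assume that $G\equiv j$ on a connected neighbourhood $B_j$ of $p_j$, for $j=0,1$.

An arc in $\R^n$ has empty interior and connected complement. So there is a smooth embedded arc in $\R^n\setminus\Gamma$ from a point of $B_0$ to a point of $B_1$. After a diffeomorphism of $\R^n$, we may assume that it is $I=[0,1]\times\{0\}$, with the end $(j,0)$ in $B_j$.

Join $(0,0)$ to $p_0$ by a path in $B_0$ that begins with a short segment in the negative $x_1$-direction and then avoids $I$. This is possible because $I$ does not disconnect $B_0$ when $n\geq 3$. In the same way join $(1,0)$ to $p_1$ in $B_1$, starting in the positive $x_1$-direction. Let $\Sigma$ be the union of $\Gamma$ and these two paths. It is compact and connected.

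Let $H$ be a smooth function on $\R$ with $H=0$ on $(-\infty,0]$, $H=1$ on $[1,\infty)$ and $H'>0$ on $(0,1)$. Let $\kappa$ be a smooth cutoff function equal to $1$ near $I$. Choose its support so close to $I$ that it misses $\Gamma$ and meets the two paths only in their initial segments. Put
\[
g(x)=(1-\kappa(x))\,G(x)+\kappa(x)\,H(x_1).
\]
On the initial segments we have $G=H$ and $dG=dH=0$, so $dg=0$. Near the other points of $\Sigma$ we have $g=G$. Thus $dg=0$ on all of $\Sigma$, while $g=H(x_1)$ near $I$.

Finally, multiply $g$ by a cutoff function equal to $1$ near $\Sigma\cup I$, and replace it by $\eps g(Rx)$ with $R$ large and then $\eps$ small. We get a function of class $\cont^{n-1}$ to which the last statement of Lemma~\ref{lem-disc} applies. Hence $T\cup T_g$ is not rationally convex.
\end{proof}

\section{Questions}\label{S:questions}

The example in Theorem~\ref{thm-examples}(ii) rests on the failure of Sard's theorem for functions of class $\cont^{n-1}$ on $\R^n$. That theorem does hold in the class $\cont^n$, which suggests the first question.

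\begin{question}
For $n\geq 2$, is the union of two closed Lagrangian submanifolds of $\C^n$ of class $\cont^{n-1}$ always rationally convex?
\end{question}

The converse of Theorem~\ref{thm-main} fails already for transverse double points \cite{Mi}. In that case the missing condition was identified in \cite{GS}.

\begin{question}
Among rationally convex totally real immersions without triple points, can those that are isotropic for some K\"ahler form be recognized by a local condition along the set of double points?
\end{question}

\end{document}
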